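\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\FBL}{FBL}
\DeclareMathOperator{\id}{id}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Semiprojectivity equals projectivity for Banach lattices}
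\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 46E15, 46M10, 54C55}
\keywords{Banach lattice, semiprojectivity, projectivity, AM-space, absolute neighbourhood retract, order-continuous norm}

\begin{abstract}
We prove that a Banach lattice is semiprojective, in the sense of Kania and Niwi\'nski, if and only if it is $1^+$-projective relative to separable ambient lattices. The equivalence also holds when both properties are tested on arbitrary ambient lattices. We then show that the $1^+$-projective AM-spaces are exactly the lattices $C(K)$ with $K$ a compact absolute neighbourhood retract, and we determine when $C_0(X)$ is semiprojective for a class of spaces that includes all locally metrisable ones. We classify the semiprojective order-continuous lattices of any density, and show that a projective lattice without a strong unit has $\ell_1$ as a lattice retract. Finally, every separable Banach lattice is a sequential inductive limit of $1^+$-projective ones. All three questions posed by Kania and Niwi\'nski thus have affirmative answers.
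\end{abstract}
\maketitle

\section{Introduction}
A Banach lattice is $1^+$-projective if its lattice homomorphisms into quotients can be lifted with an arbitrarily small loss in norm. The theory begins with de Pagter and Wickstead \cite{dpw}, who proved that free Banach lattices, finite-dimensional lattices and $\ell_1$ have this property. The characterisation of the $1^+$-projective lattices $C(K)$ by the condition that $K$ be an absolute neighbourhood retract (ANR) was completed by Avil\'es, Mart\'{\i}nez-Cervantes and Rodr\'{\i}guez Abell\'an \cite{amr}.

Kania and Niwi\'nski \cite{kn} introduced semiprojectivity, in which a lift is required only at some finite stage of a tower of quotients of a separable lattice. They showed that, for second-countable $X$, the lattice $C_0(X)$ is semiprojective exactly when $X$ is a compact ANR. They also showed that a separable semiprojective lattice is $\lambda$-projective for some unspecified finite $\lambda$, and that finite $\ell_1$-sums preserve semiprojectivity. They asked whether every $\lambda>1$ works, whether countable $\ell_1$-sums are allowed, and whether every separable Banach lattice is an inductive limit of semiprojective ones \cite[Questions~8.1--8.3]{kn}.

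Our first theorem gives the optimal constant, with no hypothesis on the domain.

\begin{maintheorem}\label{main:A}
Let $A$ be a Banach lattice.
\begin{enumerate}
\item $A$ is semiprojective if and only if it is $1^+$-projective relative to separable ambient lattices.
\item $A$ is semiprojective for arbitrary ambient lattices if and only if it is $1^+$-projective.
\end{enumerate}
In particular, every separable semiprojective Banach lattice is $1^+$-projective, and arbitrary $\ell_1$-sums of semiprojective lattices are semiprojective.
\end{maintheorem}

For (1), we represent a given quotient $X/J$ as the limit of a tower each of whose stages maps \emph{contractively} into $X$. In the path-space tower of \cite{kn}, the corresponding map at stage $n$ is bounded only by $n$.

We next extend the theorem on $C_0(X)$. With arbitrary ambient lattices, second countability can be dropped, and one need not even assume that the lattice has the form $C_0(X)$.

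\begin{maintheorem}\label{main:B}
A nonzero AM-space is semiprojective for arbitrary ambient lattices if and only if it is lattice isometric to $C(K)$ for a compact ANR $K$. In particular, for every locally compact Hausdorff space $X$, the lattice $C_0(X)$ has this property if and only if $X$ is a compact ANR. For separable AM-spaces the same criterion characterises semiprojectivity.
\end{maintheorem}

With separable ambient lattices, second countability cannot simply be dropped: $C_0(X)$ is semiprojective when $X$ is the long ray. Call a finite Radon measure $\mu$ \emph{separable} if $L_1(\mu)$ is separable, and consider the following conditions on $X$.
\begin{itemize}
\item[(E)] Every continuous map into $X$ from a closed subset of a locally compact second-countable Hausdorff space extends continuously to a neighbourhood of that subset.
\item[(T)] No sequence of separable Radon probability measures on $X$ is weak$^*$-null in $C_0(X)^*$.
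\end{itemize}

\begin{maintheorem}\label{main:C}
Let $X$ be a locally compact Hausdorff space. If $C_0(X)$ is semiprojective, then $X$ satisfies \textup{(E)} and \textup{(T)}. The converse holds whenever every separable Radon probability measure on $X$ has locally metrisable support, and in particular whenever $X$ is locally metrisable.
\end{maintheorem}

For second-countable $X$, condition (T) means compactness, and (E) then says that $X$ is an ANR; this recovers \cite[Theorem~6.5]{kn}. The space $\beta\N$ shows that the converse fails without some assumption on $X$. We do not obtain a criterion valid for all $X$ in the separable-ambient setting.

By \cite[Theorem~5.5]{kn}, an infinite-dimensional separable semiprojective lattice with order-continuous norm is atomic and contains $\ell_1$. We obtain a version of this without order continuity, and an exact classification with it. Say that a Banach lattice $E$ has \emph{property \textup{(L)}} if
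\[
 \|x+x_n\|-\|x_n\|\longrightarrow\|x\|
\]
for every $x\in E$ and every bounded disjoint sequence $(x_n)$ in $E$. This is a lattice variant of property $(m_1)$ of Kalton and Werner \cite{kw}.

\begin{maintheorem}\label{main:D}
The following assertions hold.
\begin{enumerate}
\item A nonzero $\lambda$-projective Banach lattice $A$ satisfies exactly one of two alternatives. Either $A$ is lattice isomorphic to $C(K)$ for a compact ANR $K$, or for every $\eps>0$ there are lattice homomorphisms $i\colon\ell_1\to A$ and $G\colon A\to\ell_1$ with $Gi=\id$ and $\|G\|\|i\|\le\lambda+\eps$.
\item A Banach lattice with order-continuous norm is semiprojective if and only if each of its separable bands is atomic and has property \textup{(L)}.
\item A separable Banach lattice with order-continuous norm is $\infty$-projective if and only if it is lattice isomorphic to an $\ell_1$-sum of countably many finite-dimensional lattices.
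\end{enumerate}
\end{maintheorem}

The proof also gives a separable Schur space $E$ for which $\FBL[E]$ is not $\infty$-projective. The existence of such a space was left open in \cite{amr}. Our last theorem answers the remaining question of \cite{kn}.

\begin{maintheorem}\label{main:E}
Every separable Banach lattice is the inductive limit of a sequence of $1^+$-projective renormings of $\FBL(\N)$, with contractive identity maps as connecting homomorphisms.
\end{maintheorem}

Theorems~\ref{main:A} and \ref{main:E} have $C^*$-algebraic models. Thiel \cite{thiel} proved that contractible semiprojective $C^*$-algebras are projective, and Blackadar \cite{blackadar} derived this from his homotopy lifting theorem. Loring and Shulman \cite{ls} wrote cones as inductive limits of projective algebras by softening relations and cutting lifts down with quasicentral approximate units; see \cite{shulman} for related asymptotic lifts. We borrow these ideas. What must be added for lattices is control of the norm, which is automatic for $*$-homomorphisms. The necessary conditions in Theorems~\ref{main:B}--\ref{main:D} come from one inequality, which develops the coordinate truncation argument of \cite[Lemma~2.1]{amr}.

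\section{Definitions and cut-off operators}
Scalars are real, and we follow \cite{mn} for the general theory. A \emph{character} is a nonzero real-valued lattice homomorphism. A positive element is a \emph{topological order unit} if it generates a dense ideal. Separable Banach lattices have such elements, and their disjoint families of nonzero elements are countable. A compact Hausdorff space is an ANR if it is a neighbourhood retract of every compact Hausdorff space containing it. For metrisable compacta this agrees with the metric notion.

\begin{definition}
Let $A$ be a Banach lattice and $\lambda>1$. Then $A$ is \emph{$\lambda$-projective} if every lattice homomorphism $T\colon A\to X/J$, where $J$ is a closed ideal of a Banach lattice $X$, lifts to a lattice homomorphism $A\to X$ of norm at most $\lambda\|T\|$. It is \emph{$1^+$-projective} if this holds for all $\lambda>1$, and \emph{$\infty$-projective} if it holds for some $\lambda$. The words \emph{relative to separable ambient lattices} mean that only separable $X$ are tested.

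Following \cite{kn}, $A$ is \emph{semiprojective} if it solves the following problem. Given a separable Banach lattice $B$, closed ideals $I_1\subseteq I_2\subseteq\cdots$ with $I=\overline{\bigcup_nI_n}$, and a contractive lattice homomorphism $T\colon A\to B/I$, find $n$ such that, for each $\eps>0$, $T$ lifts to a lattice homomorphism $A\to B/I_n$ of norm at most $1+\eps$. If this is possible also for nonseparable $B$, we call $A$ \emph{semiprojective for arbitrary ambient lattices}.
\end{definition}

We use the following known facts.
\begin{itemize}
\item[(F1)] For separable $A$, the properties above do not depend on whether the ambient lattices are required to be separable \cite[Proposition~3.2]{kn}. Semiprojectivity passes to contractive lattice retracts \cite[Proposition~2.3]{kn}.
\item[(F2)] The free Banach lattice $\FBL(\Gamma)$, with generators $\delta_\gamma$, is $1^+$-projective, and its characters separate points. For $F\subseteq\Gamma$ there is a contractive lattice projection $P_F$ fixing $\delta_\gamma$ for $\gamma\in F$ and annihilating the other generators. Along the finite sets, $P_F\to\id$ strongly. A positive functional $\phi$ on $\FBL(\Gamma)$ has norm $\sup_\gamma\phi(|\delta_\gamma|)$. Every Banach lattice is isometrically a lattice quotient of some $\FBL(\Gamma)$, and every separable one is a quotient of the separable lattice $\FBL(\N)$. See \cite{dpw}.
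\item[(F3)] Finite-dimensional Banach lattices and $\ell_1$ are $1^+$-projective. A disjoint positive sequence in $X/J$ lifts to a disjoint positive sequence in $X$ \cite[Theorems~9.1, 11.1 and 11.8]{dpw}.
\item[(F4)] If $K$ is a compact ANR, then $C(K)$ is $1^+$-projective \cite[Theorem~1.4]{amr}.
\end{itemize}
For a Banach space $E$, we write $\FBL[E]$ for the free Banach lattice over $E$: bounded operators from $E$ into a Banach lattice extend uniquely to lattice homomorphisms on $\FBL[E]$ of the same norm \cite{art}.

The multiplication operators in the next lemma are standard; they are used, for example, in \cite{niwinski}.

\begin{lemma}\label{lem:cut}
Let $J$ be a closed ideal of a separable Banach lattice $X$, with quotient map $Q$. There are lattice homomorphisms $M_k\colon X\to X$ such that
\[
 0\le M_{k+1}\le M_k\le\id,\qquad QM_k=Q,\qquad
 \|M_kx\|\downarrow\|Qx\|\quad(x\in X).
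\]
\end{lemma}

\begin{proof}
Choose topological order units $v$ of $J$ and $u$ of $X$ with $v\le u$. By Kakutani's theorem, identify the principal ideal $X_u$ with a space $C(L)$, so that $u=\mathbf 1$. On $X_u$, let $M_k$ be multiplication by $(\mathbf 1-kv)^+$. Since $|M_kx|\le|x|$, it extends to a contractive lattice homomorphism on $X$, and the order relations persist. For $x\in X_u$ we have $|x-M_kx|\le k\|x\|_\infty v$, so $QM_k=Q$.

Moreover, $M_kv\le u/k$. Hence $M_k\to0$ pointwise on the ideal generated by $v$, and therefore on $J$. For $x\in X$ and $j\in J$,
\[
 \|Qx\|\le\|M_kx\|\le\|x-j\|+\|M_kj\|.
\]
Let $k\to\infty$ and take the infimum over $j$.
\end{proof}

We also need the usual weighted-composition representation; compare \cite[Lemma~6.1]{kn}.

\begin{lemma}\label{lem:weighted}
Let $X,N$ be locally compact Hausdorff spaces and let $S\colon C_0(X)\to C_0(N)$ be a lattice homomorphism. There are an open set $O\subseteq N$, a continuous map $r\colon O\to X$ and a function $h\colon O\to(0,\infty)$ such that each $Sf$ equals $h\cdot(f\circ r)$ on $O$ and vanishes off $O$. Consequently, if $C(K)$ is $\infty$-projective, then $K$ is an ANR.
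\end{lemma}

\begin{proof}
Let $O$ be the union of the open sets $\{Sf\ne0\}$. For $y\in O$, the character $f\mapsto Sf(y)$ is a positive multiple $h(y)$ of evaluation at a unique point $r(y)$. If $V$ is an open neighbourhood of $r(y)$, choose $f\ge0$ supported in $V$ with $f(r(y))>0$. Then $r$ maps the neighbourhood $\{Sf>0\}$ of $y$ into $V$, so $r$ is continuous.

For the last assertion, let $K$ lie in a compact space $N$ and let $S$ be a lattice section of the restriction map $C(N)\to C(K)$. Then $K\subseteq O$ and $r|_K=\id$.
\end{proof}

\section{From eventual lifting to projectivity}
Fix a Banach lattice $X$, a closed ideal $J$ and the quotient map $Q\colon X\to X/J$. In $\ell_\infty(X)$ consider the closed ideals
\[
 I=c_0(J),\qquad I_n=\{(x_k)\in I:x_k=0\text{ for }k>n\}.
\]
The $I_n$ increase, and their union is dense in $I$. For $k>n$, the $k$th coordinate defines a contractive lattice homomorphism $p_k\colon\ell_\infty(X)/I_n\to X$. We have
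\begin{equation}\label{eq:norm}
 \|(x_k)+I\|=\max\Bigl\{\sup_k\|Qx_k\|,\ \limsup_k\|x_k\|\Bigr\}.
\end{equation}
Indeed, adding an element of $I$ does not change the right-hand side, which gives the inequality $\ge$. For the other inequality, replace finitely many $x_k$ by representatives of $Qx_k$ of almost minimal norm.

\begin{proof}[Proof of Theorem~\ref{main:A}]
In both parts projectivity implies semiprojectivity, since a lift into $B$ can be composed with $B\to B/I_1$. For the converses, let $T\colon A\to X/J$ be a contractive lattice homomorphism.

(1) Suppose that $X$ is separable, and take $(M_k)$ from Lemma~\ref{lem:cut}. By \eqref{eq:norm}, the lattice homomorphism $x\mapsto(M_kx)_k+I$ sends $x$ to an element of norm $\|Qx\|$. It therefore induces an isometric lattice embedding
\[
 \iota\colon X/J\to\ell_\infty(X)/I,\qquad \iota(Qx)=(M_kx)_k+I.
\]
Let $B\subseteq\ell_\infty(X)$ be the inverse image of $\iota(X/J)$. This is a closed sublattice containing $I$, and $B/I=\iota(X/J)$ isometrically. It is separable because $I$ and $B/I$ are. Since $QM_k=Q$, every representative $(x_k)\in B$ of $\iota(y)$ satisfies $Qx_k=y$ for all $k$.

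Given $\eps>0$, semiprojectivity supplies $n$ and a lattice lift $\Psi\colon A\to B/I_n$ of $\iota T$ with $\|\Psi\|\le1+\eps$. Then $p_{n+1}\Psi\colon A\to X$ is a lattice homomorphism of norm at most $1+\eps$, and $Qp_{n+1}\Psi=T$.

(2) Now let $X$ be arbitrary. Call $t\in[0,1]$ \emph{admissible} if $tT$ has a lattice lift of norm at most $1+\eps$ for every $\eps>0$. Zero is admissible, and rescaling lifts shows that the supremum $\tau$ of the admissible numbers is admissible. Suppose that $\tau<1$. Choose $t_k\in(\tau,1]$ with $t_k\to\tau$, and lattice lifts $S_k$ of $\tau T$ with $\|S_k\|\le1+1/k$. For $a\in A$, choose $x_a\in X$ with $Qx_a=Ta$ and put
\[
 \Theta a=\bigl(S_ka+(t_k-\tau)x_a\bigr)_k+I.
\]
By \eqref{eq:norm}, the natural map
\[
 \ell_\infty(X)/I\longrightarrow\ell_\infty(X/J)\oplus_\infty\bigl(\ell_\infty(X)/c_0(X)\bigr)
\]
is an isometric lattice embedding. It sends $\Theta a$ to $\bigl((t_kTa)_k,\ (S_ka)_k+c_0(X)\bigr)$. Hence $\Theta$ is a contractive lattice homomorphism.

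By hypothesis, there is one stage $n$ at which $\Theta$ has lattice lifts $\Psi_\eps$ of norm at most $1+\eps$ for all $\eps>0$. The maps $p_{n+1}\Psi_\eps$ lift $t_{n+1}T$. Thus $t_{n+1}>\tau$ is admissible, a contradiction. So $\tau=1$, as required.

The assertion about separable lattices follows from (1) and (F1). The assertion about sums follows from (1) and \cite[Theorem~4.4]{kn}, which states that $1^+$-projectivity relative to separable ambient lattices is preserved by arbitrary $\ell_1$-sums.
\end{proof}

The proof of (1) did not use that $n$ is independent of $\eps$. Allowing the stage to depend on $\eps$ therefore does not weaken semiprojectivity. By \cite[Theorem~7.2]{kn}, semiprojectivity also coincides with the $\ell$-openness studied there.

\section{A summation inequality and AM-spaces}\label{sec:ineq}
Let $q\colon\FBL(\Gamma)\to Y$ be a contractive lattice homomorphism, and let $S\colon A\to\FBL(\Gamma)$ be a bounded linear operator. Put
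\[
 T=qS,\qquad y_\gamma=|q\delta_\gamma|,\qquad R_F=qP_FS\quad(F\subseteq\Gamma).
\]
Then $\|y_\gamma\|\le1$, $R_\Gamma=T$, and $R_F\to T$ strongly along the finite sets.

\begin{lemma}\label{lem:ineq}
For $F_1,\dots,F_n\subseteq\Gamma$, $\mu_1,\dots,\mu_n\in Y^*_+$ and $a\in A$,
\[
 \sum_{k=1}^n\mu_k(|R_{F_k}a|)\le\|S\|\|a\|\,
 \sup_{\gamma\in\Gamma}\sum_{k:\,\gamma\in F_k}\mu_k(y_\gamma).
\]
Suppose in addition that the $F_k$ increase, that $\|\mu_k\|\le1$, and that $\mu_k(y_\gamma)\le\eps_k$ for $k\ge2$ and $\gamma\in F_{k-1}$, where $\eps_k\ge0$. Then the supremum is at most $1+\sum_{k\ge2}\eps_k$.
\end{lemma}

\begin{proof}
The functional $\phi=\sum_k\mu_k\circ q\circ P_{F_k}$ is positive. The left-hand side equals $\phi(|Sa|)$, and the supremum equals $\|\phi\|$ by (F2). For the second assertion, bound the first term of the inner sum by $1$ and each later term by its $\eps_k$.
\end{proof}

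\begin{lemma}\label{lem:hump}
Suppose that $S$ is a lattice homomorphism. Let $(\nu_\alpha)$ be a weak$^*$-null net of positive functionals in the unit ball of $Y^*$, with $\|T^*\nu_\alpha\|>c$ for all $\alpha$. For each $\eps>0$ there are indices $\alpha_k$ and finite sets $F_k$ such that the positive functionals $g_k=\nu_{\alpha_k}\circ R_{F_k}$ satisfy
\[
 \|g_k\|>c,\qquad \|g_1+\dots+g_k\|\le(1+\eps)\|S\|\qquad(k\in\N).
\]
\end{lemma}

\begin{proof}
Start with $F_0=\varnothing$. Choose $\alpha_k$ with $\nu_{\alpha_k}(y_\gamma)\le2^{-k}\eps$ for all $\gamma\in F_{k-1}$. Since $R_F^*\nu_{\alpha_k}\to T^*\nu_{\alpha_k}$ in the weak$^*$ topology, some finite $F_k\supseteq F_{k-1}$ gives $\|g_k\|>c$. Apply Lemma~\ref{lem:ineq} to positive $a$.
\end{proof}

In the next two proofs, $Y=A$, the map $q$ is a quotient map as in (F2), and $S$ is a lattice section of $q$. Thus $T=\id_A$.

\begin{proof}[Proof of Theorem~\ref{main:B}]
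By Theorem~\ref{main:A}, (F1), (F4) and Lemma~\ref{lem:weighted}, it suffices to show that a nonzero $1^+$-projective AM-space $A$ is lattice isometric to some $C(K)$. The statement about $C_0(X)$ then follows, since $C_0(X)$ has a strong unit only when $X$ is compact.

The norm of $A^*$ is additive on the positive cone, so $e(\phi)=\|\phi^+\|-\|\phi^-\|$ defines a positive element $e\in A^{**}$ of norm one. We claim that $e$ is weak$^*$-continuous on the positive part $W$ of the unit ball of $A^*$. It is lower semicontinuous there. If the claim fails, there is a net $\nu_\alpha\to\nu$ in $W$ with $\|\nu_\alpha\|\to c>\|\nu\|$. Choose $\mu\ge0$ with $\|\mu\|=d:=c-\|\nu\|$.

Let $S$ be any lattice section of $q$, and let $F\subseteq\Gamma$ be finite and nonempty. Additivity of the norm and Lemma~\ref{lem:ineq}, applied to the sets $F$ and $\Gamma$, give
\[
 \|R_F^*\mu\|+\|\nu_\alpha\|=\|R_F^*\mu+\nu_\alpha\|
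 \le\|S\|\max\Bigl\{\max_{\gamma\in F}(\mu+\nu_\alpha)(y_\gamma),\ \|\nu_\alpha\|\Bigr\}.
\]
As $(\mu+\nu)(y_\gamma)\le d+\|\nu\|=c$, passing to the limit in $\alpha$ yields $\|R_F^*\mu\|+c\le c\|S\|$. Letting $F$ increase, we obtain $\|S\|\ge1+d/c$. This contradicts $1^+$-projectivity and proves the claim.

Subtraction is a quotient map from the compact space $W\times W$ onto $W-W$, which contains the unit ball of $A^*$. Hence $e$ is weak$^*$-continuous on that ball, and $e\in A$ by the Banach--Dieudonn\'e theorem. For $a\in A$ and $\mu\in A^*_+$ we have $\mu(|a|)\le\|a\|\mu(e)$. Thus the unit ball of $A$ is $[-e,e]$, and Kakutani's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:D}\textup{(1)}]
The alternatives exclude each other, because a surjective lattice homomorphism preserves strong units and $\ell_1$ has none. Choose the section $S$ with $\|S\|\le\lambda$. Since $S$ is injective, the set $\mathcal N$ of norm-one characters separates the points of $A$.

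Suppose first that $0$ is not in the weak$^*$ closure of $\mathcal N$. There are $a_1,\dots,a_m\in A$ with $\max_j|h(a_j)|\ge1$ for all $h\in\mathcal N$. Put $u=\sum_j|a_j|$. Every $h\in\mathcal N$ annihilates $(|a|-\|a\|u)^+$, so $|a|\le\|a\|u$ for all $a\in A$. Thus $A$ is lattice isomorphic to some $C(K)$, and $K$ is an ANR by Lemma~\ref{lem:weighted}.

Otherwise, fix $0<\eps<1/2$ and apply Lemma~\ref{lem:hump} to a weak$^*$-null net in $\mathcal N$. We obtain characters $g_k$ with $\|g_k\|>1-\eps$ and with partial sums of norm at most $(1+\eps)\lambda$. Each ray can contain only finitely many of them, so we may assume that no two are proportional. Then $Ga=(g_k(a))_k$ defines a lattice homomorphism $G\colon A\to\ell_1$ with $\|G\|\le(1+\eps)\lambda$.

Fix $k$. Choose $x\ge0$ with $\|x\|\le1$ and $g_k(x)>1-\eps$, and then $n>k$ with $\sum_{j>n}g_j(x)<\eps$. For $j\le n$, $j\ne k$, choose $z_j$ with $g_j(z_j)=0$ and $g_k(z_j)=g_k(x)$. The vector $x_k=g_k(x)^{-1}\bigl(x\wedge\bigwedge_j|z_j|\bigr)$ satisfies
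\[
 \|x_k\|\le\frac1{1-\eps},\qquad\|Gx_k-e_k\|\le\frac{\eps}{1-\eps}.
\]
Let $V\colon\ell_1\to A$ be the operator with $Ve_k=x_k$. Then $V(GV)^{-1}$ is a linear right inverse of $G$ of norm at most $(1-2\eps)^{-1}$. Hence $G$ induces a lattice isomorphism $A/\ker G\to\ell_1$ whose inverse obeys the same bound. By (F3), this inverse lifts to a lattice homomorphism $i\colon\ell_1\to A$ with $\|i\|\le(1+\eps)/(1-2\eps)$. We have $Gi=\id$, and $\eps$ was arbitrary.
\end{proof}

\section{Order-continuous lattices}
Let $E$ be an infinite-dimensional separable atomic lattice with order-continuous norm. Its normalised atoms form a $1$-unconditional basis $(e_j)$, with coordinate functionals $e_j^*$. A \emph{blocking} is a partition of $\N$ into successive finite intervals $D_k=(n_{k-1},n_k]$. Finitely supported vectors $x_1,\dots,x_m$ are \emph{skipped} if their supports are successive and a whole block lies between any two consecutive supports. We call the blocking a \emph{$C$-blocking} if
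\[
 \sum_i\|x_i\|\le C\Bigl\|\sum_ix_i\Bigr\|
\]
for all skipped vectors. Skipped blockings go back to Bourgain and Rosenthal \cite{br}. Here they determine the projectivity constant exactly.

\begin{theorem}\label{thm:blocking}
For $E$ as above and $\lambda_0\ge1$, the following conditions are equivalent:
\begin{enumerate}
\item $E$ is $\lambda$-projective for every $\lambda>\lambda_0$;
\item $\FBL[E]$ is $\lambda$-projective for every $\lambda>\lambda_0$;
\item $E$ has a $C$-blocking for every $C>\lambda_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) or (2), and let $q\colon\FBL(\N)\to E$ be a quotient map. For each $\lambda>\lambda_0$ there is a linear $S\colon E\to\FBL(\N)$ with $qS=\id$ and $\|S\|\le\lambda$. In case (2), it is obtained by lifting the extension $\FBL[E]\to E$ of the identity and restricting to $E$. We use the notation of Section~\ref{sec:ineq}.

Fix $0<\eps<1$, and put $n_0=0$, $n_1=1$ and $F_0=\varnothing$. Given $n_k$, choose a finite set $F_k\supseteq F_{k-1}$, and then $n_{k+1}>n_k$, so that
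\[
 e_j^*(R_{F_k}e_j)\ge1-\eps\quad(j\le n_k),\qquad
 \Bigl\|\sum_{j>n_{k+1}}e_j^*(y_\gamma)e_j\Bigr\|\le2^{-k}\eps\quad(\gamma\in F_k).
\]
Let $x_1,\dots,x_m$ be skipped; we may assume that they are positive and nonzero. Put $x=\sum_ix_i$, let $D_{r_i}$ be the last block meeting the support of $x_i$, and write $R_i=R_{F_{r_i}}$. Choose positive norm-one functionals $\mu_i$, supported on the support of $x_i$, with $\mu_i(x_i)=\|x_i\|$. Since $\mu_{i+1}$ is supported beyond $n_{r_i+1}$, we have $\mu_{i+1}(y_\gamma)\le2^{-r_i}\eps$ for $\gamma\in F_{r_i}$. Lemma~\ref{lem:ineq} therefore gives, for every coordinatewise change of signs $\theta$,
\[
 \sum_i\mu_i(\theta R_i\theta x)\le\sum_i\mu_i(|R_i\theta x|)\le(1+\eps)\lambda\|x\|.
\]
The average of $\mu_i(\theta R_i\theta x)$ over all signs is
\[
 \sum_j\mu_i(e_j)\,e_j^*(x)\,e_j^*(R_ie_j)\ge(1-\eps)\|x_i\|.
\]
So we have a $C$-blocking with $C=\lambda(1+\eps)/(1-\eps)$, which proves (3).

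Conversely, fix a $C$-blocking, $\eps>0$ and an integer $N\ge2$. For each residue $r$ modulo $N$, deleting the blocks $D_k$ with $k\equiv r$ leaves runs of at most $N-1$ consecutive blocks. Let $\rho$ range over all the runs obtained from all $N$ residues, and let $\Pi_\rho$ be the corresponding coordinate projections. Every block lies in exactly $N-1$ runs, and the runs for a fixed residue carry skipped vectors. Hence, for finitely supported $x$,
\begin{equation}\label{eq:runs}
 x=\frac1{N-1}\sum_\rho\Pi_\rho x,\qquad\sum_\rho\|\Pi_\rho x\|\le NC\|x\|.
\end{equation}

By (F1), we need only consider quotients $Q\colon X\to X/J$ with $X$ separable. Let $T\colon E\to X/J$ be a linear contraction. Choose $b_j\in X$ with $Qb_j=Te_j$, and define $S_0e_j=b_j$ on the finitely supported vectors. By Lemma~\ref{lem:cut} and Dini's theorem, there are $m_1<m_2<\cdots$ such that $M_{m_k}S_0$ has norm at most $1+\eps$ on the vectors supported in $D_1\cup\dots\cup D_{k+N}$. Let $k(\rho)$ be the index of the first block of $\rho$. By \eqref{eq:runs},
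\[
 x\longmapsto\frac1{N-1}\sum_\rho M_{m_{k(\rho)}}S_0\Pi_\rho x
\]
extends to a linear lift of $T$ of norm at most $(1+\eps)NC/(N-1)$. The universal property of $\FBL[E]$ now gives (2).

If $T$ is a lattice homomorphism, choose the $b_j$ positive and disjoint, by (F3), and put $Se_j=M_{m_k}b_j$ for $j\in D_k$. These vectors are again positive and disjoint, so $S$ is a lattice homomorphism on the finitely supported vectors, and $QS=T$. Since the $M_m$ decrease,
\[
 |S\Pi_\rho x|\le|M_{m_{k(\rho)}}S_0\Pi_\rho x|.
\]
Thus $\|S\Pi_\rho x\|\le(1+\eps)\|\Pi_\rho x\|$, and \eqref{eq:runs} gives $\|S\|\le(1+\eps)NC/(N-1)$. Extending $S$ to $E$ proves (1).
\end{proof}

\begin{lemma}\label{lem:L}
The lattice $E$ has a $C$-blocking for every $C>1$ if and only if it has property \textup{(L)}.
\end{lemma}

\begin{proof}
Let $(x_n)$ be bounded and disjoint. Each coordinate is nonzero for at most one $x_n$. Hence, if $x$ is finitely supported, a $C$-blocking gives $\|x\|+\|x_n\|\le C\|x+x_n\|$ for large $n$. Letting $C\downarrow1$ and using density in $x$, we obtain (L).

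Conversely, assume (L). For $n\in\N$ and $0<\eta<1$ there is $m>n$ such that
\[
 \|x+y\|\ge(1-\eta)(\|x\|+\|y\|)
\]
whenever $x$ is supported in $[1,n]$ and $y$ is finitely supported in $(m,\infty)$. Otherwise there would be violating pairs $(x_l,y_l)$ with $\|x_l\|+\|y_l\|=1$, with the $y_l$ disjoint and, by compactness, with $(x_l)$ convergent, contrary to (L). Choose $\eta_k\in(0,1)$ with $\prod_k(1-\eta_k)>1/C$, and let $n_{k+1}$ be the number $m$ corresponding to $n_k$ and $\eta_k$. Splitting off skipped vectors one at a time from the left shows that this is a $C$-blocking.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:D}\textup{(2)} and \textup{(3)}]
Finite-dimensional lattices are covered by (F3). A separable $\infty$-projective lattice embeds into $\FBL(\N)$, so its characters separate points. If its norm is order continuous, it is therefore atomic \cite[Lemma~5.4]{kn}.

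Given a $C$-blocking, separate consideration of the even and odd blocks gives $\sum_k\|x|_{D_k}\|\le2C\|x\|$. So the lattice is isomorphic to the $\ell_1$-sum of its blocks. Conversely, an $\ell_1$-sum of finite-dimensional lattices has a $1$-blocking. Theorem~\ref{thm:blocking} now proves (3). Together with Theorem~\ref{main:A} and Lemma~\ref{lem:L}, it also shows that a separable order-continuous lattice is semiprojective exactly when it is atomic and has (L).

Let $E$ be an order-continuous lattice of arbitrary density. Its bands are contractive lattice retracts, so the condition in (2) is necessary. For sufficiency, it is enough to show that every lattice homomorphism $T$ from $E$ into a separable lattice factors through the projection onto a separable band.

The closed ideal $\ker T$ is a projection band, and $T$ is injective on the complementary band $E_0$. Disjoint families in $E_0$ are thus countable, so $E_0$ has a weak unit $u$. By order continuity, $u$ is a topological order unit. Suppose that $x_n\in[0,u]$ and $\sum_n\|Tx_n\|<\infty$, and put $z_m=\sup_{n\ge m}x_n$. Order continuity gives $\|Tz_m\|\le\sum_{n\ge m}\|Tx_n\|$ and shows that $(z_m)$ converges in norm. Its limit lies in $E_0\cap\ker T=\{0\}$, so $x_n\to0$. Consequently, a countable subset of $[0,u]$ whose image is dense in $T[0,u]$ is itself dense in $[0,u]$. Hence $E_0$ is separable.
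\end{proof}

For example, $L_p(\{0,1\}^{\omega_1})$ has no nonzero separable band, and so it is semiprojective for $1\le p<\infty$. Separability is therefore essential in the results of \cite{kn} on reflexive and atomless lattices.

\begin{corollary}
Let $E_n$ be the $\ell_\infty$-sum of $n$ copies of $\ell_1$. The separable space $E=(\bigoplus_nE_n)_{\ell_1}$ has the Schur property, but $\FBL[E]$ is not $\infty$-projective.
\end{corollary}

\begin{proof}
Finite sums and $\ell_1$-sums preserve the Schur property. For any blocking and any $n$, we can choose skipped normalised atoms $x_1,\dots,x_n$, one from each copy of $\ell_1$ in $E_n$. Their sum has norm one. So no $C$-blocking exists, and Theorem~\ref{thm:blocking} applies.
\end{proof}

\section{Spaces of continuous functions}
We now prove Theorem~\ref{main:C}. For sufficiency, we factor each homomorphism into a separable lattice through the continuous functions on the Hilbert cube.

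\begin{proof}[Proof of Theorem~\ref{main:C}]
Suppose that $C_0(X)$ is semiprojective. Let $D$ be closed in a locally compact second-countable Hausdorff space $N$, and let $g\colon D\to X$ be continuous. Choose a strictly positive $w\in C_0(D)$. By Theorem~\ref{main:A}, the lattice homomorphism $f\mapsto w\cdot(f\circ g)$ into $C_0(D)$ lifts to $C_0(N)$. The map $r$ given by Lemma~\ref{lem:weighted} extends $g$ to a neighbourhood of $D$. This proves (E).

Suppose that $(\mu_n)$ violates (T). The lattice $Y=(\bigoplus_nL_1(\mu_n))_{c_0}$ is separable, and $Tf=(f)_n$ defines a lattice homomorphism $C_0(X)\to Y$. By Theorem~\ref{main:A}, it lifts through a quotient map $\FBL(\N)\to Y$. Integration in the $n$th coordinate defines a weak$^*$-null sequence $(\nu_n)$ of positive norm-one functionals on $Y$, with $T^*\nu_n=\mu_n$. Lemma~\ref{lem:hump} now gives positive measures of norm greater than $1/2$ with bounded partial sums. This is impossible, so (T) holds.

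For the converse, assume (E), (T) and the hypothesis on supports. Let $Q\colon B\to Y=B/J$ be a quotient of a separable lattice, and let $T\colon C_0(X)\to Y$ be a nonzero contractive lattice homomorphism.

\emph{Step 1: localisation.} For $y^*\in Y_+^*$ the measure $T^*y^*$ is separable, because $\int|f|\,d(T^*y^*)\le\|y^*\|\|Tf\|$ and $Y$ is separable. Take $y^*$ strictly positive, and let $Z$ be the support of $T^*y^*$. Then $Tf=0$ exactly when $f|_Z=0$, so we may also regard $T$ as a contraction on $C_0(Z)$. By separability, choose $f_0\in C_0(X)_+$ such that $Tf_0$ is a topological order unit for the closure of the range of $T$. The set $U=\{z\in Z:f_0(z)>0\}$ is locally compact, $\sigma$-compact and locally metrisable. Hence it is second countable.

\emph{Step 2: tightness.} For $\delta>0$ put
\[
 \eta(\delta)=\sup\bigl\{\|Tg\|:g\in C_0(Z),\ |g|\le1,\ g=0\text{ on }\{f_0\ge\delta\}\bigr\}.
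\]
We claim that $\eta(\delta)\to0$ as $\delta\downarrow0$. Otherwise there are $c>0$, functions $0\le g_n\le1$ in $C_0(Z)$ vanishing on $\{f_0\ge1/n\}$, and positive norm-one functionals $y_n^*$ with $y_n^*(Tg_n)\ge c$. The measures $\mu_n=g_n\cdot T^*y_n^*$ are separable and have mass at least $c$. For $f\ge0$ and $m\in\N$, the inequality $f\le mf_0+(f-mf_0)^+$ gives
\[
 \mu_n(f)\le m/n+\|(Tf-mTf_0)^+\|.
\]
The last term tends to zero as $m\to\infty$. So $(\mu_n)$ is weak$^*$-null, and normalising it contradicts (T).

\emph{Step 3: a weighted extension of $T$.} Choose $\delta_n$ decreasing strictly to zero with $\eta(\delta_n)\le4^{-n}$. Choose $\psi_n\in C_c(U)$ with $0\le\psi_n\le1$, equal to $1$ on $\{f_0\ge\delta_n\}$ and to $0$ on $\{f_0\le\delta_{n+1}\}$. Let $\omega$ be a continuous nondecreasing function on $[0,\infty)$ with $\omega(0)=0$ and $\omega(\delta_n)=2^{-n}$. Then $w_0=\omega\circ f_0|_U$ is a strictly positive element of $C_0(U)$, and $w_0\ge2^{-n-2}$ wherever $\psi_{n+1}\ne\psi_n$. For bounded continuous $g$ on $U$,
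\[
 \bigl\|T\bigl((\psi_{n+1}-\psi_n)g/w_0\bigr)\bigr\|\le2^{n+2}4^{-n}\|g\|_\infty.
\]
Hence $T_1g=\lim_nT(\psi_ng/w_0)$ defines a lattice homomorphism $T_1\colon C_b(U)\to Y$. We have $\|T_1w_0\|\le1$. By Step~2, $T_1(w_0f|_U)=Tf$ for all $f\in C_0(X)$.

\emph{Step 4: the lift.} Embed the one-point compactification $U\cup\{\infty\}$ in the Hilbert cube $H$, so that $U$ is closed in $H\setminus\{\infty\}$. By (E), the inclusion $U\to X$ extends to a continuous map $r\colon O\to X$, where $O\subseteq H\setminus\{\infty\}$ is open. Extend $w_0$ to a function $w\in C_0(O)_+$, and view $C_0(O)$ as an ideal in $C(H)$. Define lattice homomorphisms
\[
 j\colon C_0(X)\to C(H),\quad jf=w\cdot(f\circ r),\qquad
 T_2\colon C(H)\to Y,\quad T_2g=T_1(g|_U).
\]
Then $T_2j=T$. By (F4), $T_2$ has a lattice lift $S\colon C(H)\to B$. With $M_k$ as in Lemma~\ref{lem:cut}, every $M_kSj$ is a lattice lift of $T$. Since $|jf|\le\|f\|w$,
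\[
 \|M_kSj\|\le\|M_kSw\|\longrightarrow\|T_1w_0\|\le1.
\]
Thus $C_0(X)$ is $1^+$-projective relative to separable ambient lattices, and hence semiprojective.
\end{proof}

The first two examples show that neither compactness nor the ANR property is necessary beyond the second-countable case. The third shows that the hypothesis on supports cannot be omitted.

\begin{example}
Let $X$ be the closed long ray. It is locally metrisable, and each of its $\sigma$-compact subsets lies in an initial segment homeomorphic to $[0,1]$. This gives (T), and it gives (E) by the Tietze theorem. So $C_0(X)$ is semiprojective although $X$ is not compact.
\end{example}

\begin{example}
Let $K$ be the unit ball of $\ell_2(\omega_1)$ in the weak topology. Compactness gives (T), and Dugundji's extension theorem gives (E). For a Radon probability measure $\mu$ on $K$ we have $\sum_\gamma\int x_\gamma^2\,d\mu\le1$. Its support therefore involves only countably many coordinates and is metrisable. Hence $C(K)$ is semiprojective. However, the open sets $\{x_\gamma>3/4\}$ are pairwise disjoint. A compact ANR is a retract of an open subset of a Tychonoff cube, and so satisfies the countable chain condition. Thus $K$ is not an ANR.
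\end{example}

\begin{example}\label{ex:beta}
Metrisable compact subsets of $\beta\N$ are finite. A continuous map into $\beta\N$ from a locally compact second-countable space is therefore locally constant and has countable range. Separating its fibres by disjoint open sets proves (E), and (T) holds by compactness. Nevertheless, $C(\beta\N)=\ell_\infty$ is not semiprojective.

Indeed, since $\beta\N$ is not scattered, it carries an atomless separable Radon probability measure $\mu$. Suppose that the natural map $C(\beta\N)\to L_1(\mu)$ has a lattice lift $S$ through a quotient map $q\colon\FBL(\N)\to L_1(\mu)$. For $F_n=\{1,\dots,n\}$, the range of $P_{F_n}$ is lattice isomorphic to the space of continuous functions on a sphere \cite{dpw}. By Lemma~\ref{lem:weighted}, each measure $(qP_{F_n}S)^*\mathbf 1$ is carried by a countable set. These measures converge weak$^*$ to $\mu$, and hence weakly, by the Grothendieck property of $\ell_\infty$. This is impossible, since the purely atomic measures form a closed subspace. Theorem~\ref{main:A} gives the conclusion.
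\end{example}

\section{Inductive limits}
The argument below adapts the softening of relations in \cite{ls}.

\begin{proof}[Proof of Theorem~\ref{main:E}]
Let $q\colon\FBL(\N)\to A$ be a quotient map, and let $(f_j)$ be dense in $\FBL(\N)$. Let $\mathcal P_n$ consist of the lattice seminorms $p$ on $\FBL(\N)$ that are dominated by the free norm and satisfy
\[
 p(f_j)\le c_{j,n}:=\|qf_j\|+1/n\qquad(j\le n).
\]
This set contains $\|q(\cdot)\|$ and a small positive multiple of the free norm. Its supremum $\|\cdot\|_n$ is therefore an equivalent lattice norm, and it belongs to $\mathcal P_n$. Write $A_n=(\FBL(\N),\|\cdot\|_n)$.

Since $\mathcal P_{n+1}\subseteq\mathcal P_n$, the identity maps $A_n\to A_{n+1}$ are contractive. We have $\|f_j\|_n\to\|qf_j\|$ for each $j$, and so $\|f\|_n\to\|qf\|$ for all $f$, by density. The inductive limit is the Hausdorff completion of $\FBL(\N)$ for this limiting seminorm, which is $A$.

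It remains to show that $A_n$ is $1^+$-projective. By (F1), it suffices to lift a contractive lattice homomorphism $T\colon A_n\to X/J$ with $X$ separable. The map $T$ is also contractive for the free norm. Given $\eps>0$, it therefore has a lattice lift $S$ of norm at most $1+\eps$ with respect to the free norm. By Lemma~\ref{lem:cut},
\[
 \|M_kSf_j\|\longrightarrow\|Tf_j\|\le c_{j,n}\qquad(j\le n).
\]
For large $k$, the seminorm $(1+\eps)^{-1}\|M_kS(\cdot)\|$ thus belongs to $\mathcal P_n$ and is dominated by $\|\cdot\|_n$. So $M_kS\colon A_n\to X$ is a lattice lift of $T$ of norm at most $1+\eps$.
\end{proof}

\section{Further questions}
Theorem~\ref{main:B} settles the case of $C_0(X)$ for arbitrary ambient lattices. For separable ambient lattices, Theorem~\ref{main:C} leaves a gap.

\begin{question}
For which compact Hausdorff spaces $K$ is $C(K)$ semiprojective?
\end{question}

Being an ANR is sufficient but not necessary. Condition (E) is necessary, but Example~\ref{ex:beta} shows that it is not sufficient.

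\begin{question}
Is every separable $\infty$-projective Banach lattice lattice isomorphic to a $1^+$-projective one?
\end{question}

By Theorem~\ref{main:D}, the answer is affirmative for lattices with a strong unit and for lattices with order-continuous norm.

\end{document}
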